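\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\title{Volumes of Balls and Colored Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Guth. The first finds a ball of large volume in any complete Riemannian manifold of large filling radius. The second finds a unit ball of larger than hyperbolic volume in the universal cover of a closed hyperbolic manifold equipped with a metric of small volume. Both follow from one lemma about coloring a finite family of balls, which is a weighted, finite form of Papasoglu's separating set argument. The proofs use no hypersurfaces, coarea formula, smoothing, approximate minimizers or simplicial volume.
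\end{abstract}

\maketitle

For a Riemannian $n$-manifold $(M,g)$, write $V(R)$, or $V_{(M,g)}(R)$, for the supremum of the volumes of its balls of radius $R$. Gromov conjectured in \cite{Gr3} that $V(R)$ cannot be small when $M$ is large in one of several senses, and Guth proved two theorems of this kind in \cite{Gu1}. This paper gives a short proof of both. Below, $\omega_n$ is the volume of the Euclidean unit $n$-ball.

\begin{introtheorem}
Put $\delta_1(n)=\omega_n/(2\cdot 10^n\, n!)$. Every complete Riemannian $n$-manifold whose filling radius is at least $R$ satisfies $V(R)\ge \delta_1(n)R^n$.
\end{introtheorem}

\begin{introtheorem}
For every $n\ge 2$ there is $\delta_2(n)>0$ with the following property. If a closed $n$-manifold $M$ carries a hyperbolic metric $hyp$ and a metric $g$ with $\Vol(M,g)<\delta_2(n)\Vol(M,hyp)$, then the universal cover of $(M,g)$ satisfies
$$V_{(\tilde M,\tilde g)}(1)>V_{\mathbb H^n}(1).$$
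\end{introtheorem}

Neither theorem assumes orientability, and Theorem 1 includes non-compact manifolds with no bounds on their geometry.

\vskip5pt
\centerline{\bf The definition of filling radius}

The definition is due to Gromov \cite{Gr1}. The Kuratowski map $x\mapsto \dist_x=\dist(x,\cdot)$ embeds a complete manifold $M$ isometrically in the affine space $\dist_{x_0}+L^\infty(M)$, where $x_0$ is any base point. The filling radius is the infimum of those $r$ for which the fundamental cycle of $M$ bounds a locally finite chain in the $r$-neighborhood of the image. The coefficients are $\mathbb Z$ for oriented $M$ and $\mathbb Z/2$ otherwise.

\vskip5pt
\centerline{\bf Relation to earlier proofs}

Guth maps $M$ to the nerve of a cover whose multiplicity is controlled only at most points, and pushes the image down through the skeleta using minimal surfaces. Papasoglu \cite{P1} found a much shorter route to Theorem 1. He cuts the space into small pieces along a set of nearly least size, observes that inside a ball this set cannot be much larger than the bounding sphere, and inducts on the dimension. Nabutovsky \cite{N} streamlined this argument, and Alpert \cite{A} used it to prove a generalization of Theorem 2. These are the simplest earlier proofs that we know.

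In these proofs the idea is brief, and most of the work goes into making it run. One smooths the distance functions, applies Sard's theorem and the coarea formula, and keeps the cutting sets within a class of polyhedra. Alternatively, one works with Hausdorff content, which is not additive. In either case one tracks the errors caused by inexact minimizers, and transfers a width bound from each cutting set to the space that it cuts. Non-compact manifolds need a further construction, because all cutting sets may have infinite size. For Theorem 2, one also triangulates the flag of cutting sets and applies Gromov's amenable reduction lemma.

We keep Papasoglu's comparison and remove all of these steps. Instead of cutting $M$, we fix one cover by small balls and choose subfamilies of it. The ``$k$-dimensional size'' of a subfamily is the sum of the $k$-th powers of the diameters. There are finitely many choices, so exact minimizers exist. The coarea formula is replaced by the remark that a distance function varies by at most $\diam D$ on a ball $D$. The output is already an open cover of low multiplicity. The price is a worse constant: for closed manifolds, Nabutovsky obtains $2/n!$ in place of $\delta_1(n)$.

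The closest earlier argument is that of Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}. They carry out Papasoglu's comparison on the vertex set of a simplicial complex to prove a combinatorial systolic inequality; see also \cite{P2} for graphs. Our Lemma 2 is a weighted version of their argument. The weights allow balls of unrelated sizes, and this is why one finite lemma suffices for all complete manifolds. Sums of powers of radii over a fixed cover were used in \cite{LLNR}. Measuring distance from a set, rather than from a point, appears in Zhang's paper \cite{Z}. Lemma 3 is essentially Gromov's \cite[Appendix 1]{Gr1}. The plan of Section 4, which is to count the objects that survive all $n$ stages, is Alpert's, and Lemma 4 is a direct form of the straightening argument of Gromov and Thurston \cite{Gr2,T}.

\vskip5pt
\centerline{\bf Outline of the paper}

Section 1 chooses the cover. Section 2, which contains the main step, colors as much of it as possible with $n$ colors, keeping the monochromatic clusters small. A ball can be left uncolored only if there is a definite amount of volume near it. In Section 3 we see that a large filling radius forces some ball to be left uncolored. In Section 4 we see that a large hyperbolic volume forces many. Section 5 extends Theorem 1 to non-compact manifolds by a compactness argument. Section 6 records two by-products and is not needed for the theorems.

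Manifolds are connected and have no boundary. We write $B(x,r)$ for an open ball, $N_r(E)$ for the open $r$-neighborhood of a set $E$, and $|U|$ for the volume of $U$. The number of elements of a finite set $G$ is $\#G$.

\section{A cover by small balls}

We call the open balls used in our covers \emph{cells}. They are connected, since $M$ is a length space. For a finite family $G$ of cells and an integer $k\ge0$, put
$$w_k(G)=\sum_{D\in G}(\diam D)^k .$$
In particular $w_0(G)=\#G$. We need a cover for which $w_n$ is controlled by volume, and we get it from the Vitali covering lemma.

\begin{reftheorem}[{Vitali; see \cite[Theorem 1.2]{H}}]
Any family of balls of bounded radius in a metric space has a disjoint subfamily such that the concentric balls with five times the radii cover the union of the original family.
\end{reftheorem}

\begin{lemma}
Let $M^n$ be complete and let $\epsilon>0$. Put $a=2\cdot10^n/\omega_n$ and $K=4\cdot 11^n$. Then $M$ has a cover $F$ by cells of diameter less than $\epsilon$ such that:
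\begin{enumerate}
\item[(a)] every bounded set meets only finitely many cells;
\item[(b)] $w_n(G)\le a\,\bigl|\bigcup_{D\in G}D\bigr|$ for every finite $G\subset F$;
\item[(c)] if $M$ is closed, each cell meets at most $K$ cells, itself included.
\end{enumerate}
\end{lemma}

\begin{proof}
As $s\to0$, the ratio $|B(x,s)|/\omega_ns^n$ tends to $1$ uniformly on bounded sets. So we can choose a function $\rho:M\to(0,\epsilon/10)$, bounded away from zero on bounded sets and constant if $M$ is closed, with
$$\tfrac12\omega_ns^n\le|B(x,s)|\le2\omega_ns^n\qquad\text{for }0<s\le 11\rho(x).$$
The Vitali lemma gives disjoint balls $B_p=B(p,\rho(p))$ such that the cells $D_p=B(p,5\rho(p))$ cover $M$.

If $D_p$ meets a given bounded set, then $B_p$ lies in a fixed bounded set and its volume is bounded below. This gives (a). Summing $(\diam D_p)^n\le(10\rho(p))^n\le a|B_p|$ gives (b). If $\rho$ is constant and $D_q$ meets $D_p$, then $B_q\subset B(p,11\rho)$, and comparing volumes gives (c).
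\end{proof}

\section{Coloring the cells}

Fix $r>0$. A family of cells is \emph{$r$-scattered} if every connected component of its union has diameter at most $2r$. This property passes to subfamilies. For a non-empty set $E\subset M$ and $t\ge0$, let $G(E,t)$ consist of the cells of $G$ that contain a point at distance at most $t$ from $E$.

In the next lemma, $A_1,\dots,A_n$ are the color classes and $Z$ is the family of uncolored cells.

\begin{lemma}
Every finite family $G$ of cells has a partition $G=A_1\sqcup\dots\sqcup A_n\sqcup Z$ such that each $A_k$ is $r$-scattered and
\begin{equation}\label{main}
\frac{t^n}{n!}\,\#Z(E,0)\le w_n(G(E,t))\qquad\text{whenever }\diam E+2t\le2r .
\end{equation}
\end{lemma}

\begin{proof}
Put $G_n=G$. For $k=n,\dots,1$ in turn, choose a subfamily $G_{k-1}\subset G_k$ that minimizes $w_{k-1}$ subject to the condition that $A_k=G_k\setminus G_{k-1}$ is $r$-scattered. There are finitely many candidates, and $G_k$ itself is one. Put $Z=G_0$.

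Fix $E$ and $k$, let $u=\dist(\cdot,E)$, and let $s\ge 0$ satisfy $\diam E+2s\le2r$. Since cells are connected, $G_k$ splits into three families: the family $I$ of cells on which $u<s$, the family $S$ of cells on which $u$ takes the value $s$, and the family $O$ of cells on which $u>s$.

The family $I\cup(A_k\cap O)$ is $r$-scattered. Indeed, a component of its union lies either in $\{u<s\}$, which has diameter at most $2r$, or in the union of $A_k$. The complement of this family in $G_k$ is $S\cup(G_{k-1}\cap O)$, so minimality gives
$$w_{k-1}(G_{k-1})\le w_{k-1}(S)+w_{k-1}(G_{k-1}\cap O).$$
Since $G_{k-1}\setminus O=G_{k-1}(E,s)$, this says that
$$w_{k-1}(G_{k-1}(E,s))\le w_{k-1}(S).$$

Now integrate over $s\in[0,t]$, where $\diam E+2t\le 2r$. A cell $D\in G_k$ belongs to $S$ exactly when $s$ lies in $u(D)$. This is an interval of length at most $\diam D$, and it misses $[0,t]$ unless $D\in G_k(E,t)$. Therefore
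$$\int_0^t w_{k-1}(G_{k-1}(E,s))\,ds\le w_k(G_k(E,t)).$$
Starting from $w_0(G_0(E,s))\ge\#Z(E,0)$ and applying this inequality for $k=1,\dots,n$, we get \eqref{main}.
\end{proof}

Suppose that $G$ is a finite subfamily of the cover in Lemma 1. The cells of $G(E,t)$ lie in $N_{t+\epsilon}(E)$, so Lemma 1(b) turns \eqref{main} into
\begin{equation}\label{key}
\#Z(E,0)\le \frac{a\,n!}{t^n}\,|N_{t+\epsilon}(E)|\qquad\text{whenever } t>0 \text{ and }\diam E+2t\le2r .
\end{equation}
Both theorems come from this inequality.

\section{Filling a colored manifold}

If every cell receives a color, then $M$ is close to a complex of dimension less than $n$, and so it can be filled.

\begin{lemma}
Let $F$ be a cover of a complete manifold $M^n$ as in Lemma 1. If $F$ can be partitioned into $n$ families that are $r$-scattered, then the filling radius of $M$ is at most $r$.
\end{lemma}

\begin{proof}
Take the connected components of the union of each of the $n$ families. Together they form an open cover $\mathcal U$ by sets of diameter at most $2r$. No point lies in more than $n$ of these sets, and by Lemma 1(a) a bounded set meets only finitely many. So the nerve $N$ of $\mathcal U$ is a locally finite complex of dimension at most $n-1$. A partition of unity subordinate to $\mathcal U$ gives a proper map $\phi:M\to N$.

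Define $\psi$ on $N$ by sending the vertex $U$ to the function $\dist(\cdot,U)+r$ and extending linearly over simplices. For $x\in U$ we have
$$\dist(\cdot,U)\le \dist_x\le\dist(\cdot,U)+2r,$$
so $\|\psi(U)-\dist_x\|_\infty\le r$. By convexity, $\psi$ maps any simplex whose vertices all contain $x$ into the closed $r$-ball around $\dist_x$. Hence the closed $r$-neighborhood of $M$ contains both $\psi(N)$ and the straight-line homotopy from the Kuratowski embedding to $\psi\circ\phi$. It also follows that, under $\psi$ and under the homotopy, preimages of bounded sets are relatively compact. So both preserve local finiteness of chains.

Since $\dim N<n$, the image under $\phi$ of the fundamental cycle bounds a locally finite chain in $N$. The image of this chain under $\psi$, together with the homotopy, fills $M$ in its closed $r$-neighborhood.
\end{proof}

\begin{theorem1}[Closed case]
A closed Riemannian $n$-manifold whose filling radius is at least $R$ satisfies $V(R)\ge\delta_1(n)R^n$.
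\end{theorem1}

\begin{proof}
Let $0<r<R$, and let $F$ be the cover from Lemma 1 with $\epsilon=R-r$. It is finite, so we can apply Lemma 2 to $G=F$. By Lemma 3, the family $Z$ is not empty. Pick a point $x$ in one of its cells. Inequality \eqref{key} with $E=\{x\}$ and $t=r$ gives
$$V(R)\ge|B(x,R)|\ge \frac{r^n}{a\,n!}=\delta_1(n)r^n .$$
Now let $r\to R$.
\end{proof}

\section{Estimates for hyperbolic volume}

We next show that the number of uncolored cells controls the hyperbolic volume. We use two classical results.

\begin{reftheorem}[{Thurston \cite[Chapter 6]{T}}]
For each $n\ge2$, the volumes of geodesic $n$-simplices in $\mathbb H^n$ are bounded by a finite constant $v_n$.
\end{reftheorem}

\begin{reftheorem}[Malcev \cite{M}]
Every finitely generated subgroup of $GL_m(\mathbb R)$ is residually finite.
\end{reftheorem}

Let $(M,hyp)=\mathbb H^n/\Gamma$ be closed, with $n\ge 2$, and let $g$ be another metric on $M$. Cells, lengths and diameters refer to $g$.

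\begin{lemma}
Suppose that every non-contractible loop in $(M,g)$ has length at least $6r$. Let $F$ be a cover as in Lemma 1 with $\epsilon\le r$, and suppose that $F=A_1\sqcup\dots\sqcup A_n\sqcup Z$ with each $A_k$ $r$-scattered. Then
$$\Vol(M,hyp)\le v_nK^n\,\#Z .$$
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the open cover consisting of the components of the union of each $A_k$, together with the individual cells of $Z$. By the assumption on loops, every ball of radius $3r$ is evenly covered by $\mathbb H^n\to M$. So each $U\in\mathcal U$ has disjoint lifts $\tilde U\subset\mathbb H^n$, which $\Gamma$ permutes freely and transitively. Choose a point $q(\tilde U)\in\mathbb H^n$ for every lift, $\Gamma$-equivariantly. Lift a partition of unity subordinate to $\mathcal U$ to functions $\phi_{\tilde U}$.

View $\mathbb H^n$ as the hyperboloid in $\mathbb R^{n+1}$, on which $\Gamma$ acts linearly. Let $\tilde f(x)$ be the point of $\mathbb H^n$ on the ray through $\sum\phi_{\tilde U}(x)\,q(\tilde U)$. The map $\tilde f$ is equivariant, and so is the geodesic homotopy from $\tilde f$ to the identity. Thus $\tilde f$ descends to a self-map of $M$ that has degree one mod $2$, and is therefore onto.

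The point $\tilde f(x)$ lies in the hyperbolic convex hull of the points $q(\tilde U)$ with $x\in\tilde U$. By Carath\'eodory's theorem, it lies in the hull of at most $n+1$ of them. There are countably many hulls of $n$ or fewer such points, and each has volume zero. So, up to a null set, $M$ is covered by the projections of the geodesic simplices $[q(\tilde U_0),\dots,q(\tilde U_n)]$, where $\tilde U_0,\dots,\tilde U_n$ are distinct lifts with a common point. It remains to show that there are at most $K^n\#Z$ such collections of lifts, up to the action of $\Gamma$.

Each $A_k$ contributes at most one lift through a given point. So one of the $n+1$ lifts is a lift $\tilde D$ of a cell $D\in Z$, and up to $\Gamma$ there are $\#Z$ choices for $\tilde D$. By Lemma 1(c), at most $K$ members $U$ of $\mathcal U$ meet $D$. For each of them, $U\cup D$ has diameter less than $3r$ and so lies in an evenly covered ball. Hence only one lift of $U$ meets $\tilde D$. This leaves at most $K^n$ choices for the other $n$ lifts.
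\end{proof}

To prove Theorem 2, we only have to count the cells of $Z$.

\begin{theorem2}
Put $b=4^na\,n!$ and $C(n)=v_nK^nb^2$. For every metric $g$ on a closed hyperbolic $n$-manifold $M$,
\begin{equation}\label{hyp}
\Vol(M,hyp)\le C(n)\,V_{(\tilde M,\tilde g)}(1)\,\Vol(M,g).
\end{equation}
In particular, if $\Vol(M,g)<\delta_2(n)\Vol(M,hyp)$ with $\delta_2(n)=[C(n)V_{\mathbb H^n}(1)]^{-1}$, then $V_{(\tilde M,\tilde g)}(1)>V_{\mathbb H^n}(1)$.
\end{theorem2}

\begin{proof}
Put $r=1$. Only finitely many non-trivial conjugacy classes of $\Gamma$ are represented by loops shorter than $6r$. By Malcev's theorem, some normal subgroup of finite index avoids them all. Passing to the corresponding cover multiplies both sides of \eqref{hyp} by the same number, so we may assume that there are no such loops. Every ball in $M$ is the image of a ball of the same radius in $\tilde M$, so $V_{(M,g)}\le V_{(\tilde M,\tilde g)}$.

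Apply Lemma 1 with $\epsilon=1/4$, and Lemma 2 to the whole cover. Let $P$ be the set of centers of the cells of $Z$. Inequality \eqref{key} with $t=1/4$ gives
\begin{equation}\label{count}
\#(P\cap E)\le b\,|N_{1/2}(E)|\qquad\text{whenever }\diam E\le 2r-\tfrac12 .
\end{equation}
We use this first with $E=\{p\}$ for $p\in P$, and then with $E=B(y,1/2)$ for $y\in M$:
$$\#P\le b\sum_{p\in P}|B(p,\tfrac12)|=b\int_M\#\bigl(P\cap B(y,\tfrac12)\bigr)\,dy\le b^2\,V_{(M,g)}(1)\Vol(M,g).$$
Since $\#P=\#Z$, Lemma 4 gives \eqref{hyp}.
\end{proof}

\section{Non-compact manifolds}

Lemmas 1 and 3 were proved for complete manifolds. The only new point is that the cover may be infinite, and the compactness argument of de Bruijn and Erd\H os \cite{dBE} takes care of this.

\begin{theorem1}[General case]
A complete Riemannian $n$-manifold whose filling radius is at least $R$ satisfies $V(R)\ge\delta_1(n)R^n$.
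\end{theorem1}

\begin{proof}
Choose $r$, $\epsilon$ and $F$ as in the closed case. Suppose that every finite subfamily of $F$ can be partitioned into $n$ families that are $r$-scattered. By compactness of $\{1,\dots,n\}^F$, there is then a coloring of all of $F$ in which every finite monochromatic subfamily is $r$-scattered. Any two points in one component of the union of a color class are joined by a finite chain of cells from that class. So the color classes themselves are $r$-scattered, which contradicts Lemma 3.

Hence some finite $G\subset F$ has no such partition. Lemma 2, applied to $G$, must leave $Z$ non-empty. As before, \eqref{key} gives $V(R)\ge\delta_1(n)r^n$, and we let $r\to R$.
\end{proof}

\section{Remarks on Uryson width and larger balls}

Each fiber of the map $\phi$ in Lemma 3 lies in a single member of $\mathcal U$. So our argument also shows that a complete manifold with $V(R)<\delta_1(n)R^n$ maps continuously to a complex of dimension at most $n-1$ with fibers of diameter less than $2R$. A bound of this kind on the Uryson width was asked for at the end of \cite{Gu1} and first proved in \cite{Gu2}.

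Guth also asked whether Theorem 2 holds for all radii $R\ge1$ with a single constant. Zhang \cite{Z} recently showed that it does, using separating filtrations and padded partitions. We can recover this by counting $P$ differently, with the standard ball-growing argument (see \cite{Aw}).

\begin{reftheorem}[Zhang]
If $\delta_2(n)$ is small enough, then the hypothesis of Theorem 2 implies $V_{(\tilde M,\tilde g)}(R)>V_{\mathbb H^n}(R)$ for all $R\ge1$.
\end{reftheorem}

\begin{proof}
For $1\le R\le2$, choose $\delta_2(n)$ so small that \eqref{hyp} gives $V_{(\tilde M,\tilde g)}(1)>V_{\mathbb H^n}(2)$. Now let $R>2$, and suppose that $V_{(\tilde M,\tilde g)}(R)\le V_{\mathbb H^n}(R)$. Repeat the proof of Theorem 2 as far as \eqref{count}, with $r=R$. Put $k=\lfloor R-\frac12\rfloor\ge R/3$. Since $V_{\mathbb H^n}$ grows at most exponentially, there is a constant $Q$, depending only on $n$, with $b\,V_{\mathbb H^n}(R)\le Q^k$.

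Pick $p\in P$, and let $E_j$ be the set of points of $P$ at distance at most $j$ from $p$. Then $\#E_0=1$, and $\#E_k\le b|B(p,R)|\le Q^k$ by \eqref{count}. So $\#E_{j+1}\le Q\,\#E_j$ for some $j<k$. Record $E_j$, delete $E_{j+1}$, and repeat with the remaining points until none are left.

The recorded sets are more than $1$ apart, so their $\frac12$-neighborhoods are disjoint. Summing \eqref{count} over these sets gives $\#P\le Qb\Vol(M,g)$. By Lemma 4, $\Vol(M,hyp)\le v_nK^nQb\Vol(M,g)$, which contradicts the hypothesis when $\delta_2(n)$ is small.
\end{proof}

\end{document}
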